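\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{An inverse source problem for hyperbolic equations with a rough principal coefficient and the exact range of Lipschitz convergence of the quasi-reversibility method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of $p$ in the equation $c(x)u_{tt}-\Delta u=au+B\cdot\nabla u+p(x)h(x,t)$ from lateral Cauchy data. L.~H.~Nguyen proved that the quasi-reversibility method converges at a Lipschitz-like rate when $c$ is smooth and radially nondecreasing. We remove all smoothness from $c$. Let $c$ be H\"older continuous of order $\beta\in[0,1)$, where $\beta=0$ means bounded and measurable. If $h_t$ grows at most like $\exp(At^{2/(1-\beta)})$, then data on a sufficiently long finite interval give Lipschitz convergence for every $p\in L^2$. The exponent $2/(1-\beta)$ is exact. For each larger exponent, in each dimension $d\ge2$, we construct an equation with radially nondecreasing $c$ and a nonzero smooth source whose data vanish for all time.
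\end{abstract}

\section{Introduction}

This paper determines how the convergence of the quasi-reversibility method for a hyperbolic inverse source problem (ISP) depends on the regularity of the principal coefficient $c$. Our starting point is Theorem 5.1 of Nguyen \cite{N}. It gives the rate $O(\delta+\sqrt\alpha)$, where $\delta$ is the noise level and $\alpha$ the regularization parameter. It assumes that $c\in C^{[(d+1)/2]+3}$, that $(x-x_0)\cdot\nabla c\ge0$ for a point $x_0$ outside the domain, and that $u_{tt}$, divided by a known factor, lies in $H^3$. The observation time depends on $\|c\|_{C^1}$.

Monotonicity along rays makes sense for any measurable $c$, so one would like to delete the smoothness assumption. We show that this can be done under a growth condition on the known factor $h$ of the source (Theorem \ref{main}). We also show that it cannot be done without one, and that the exponent in our condition is optimal (Theorem \ref{counter}). For bounded measurable $c$ the critical growth is $e^{At^2}$, which recalls Tychonoff's theorem for the heat equation \cite{Ty}.

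Carleman estimates entered this subject with Bukhgeim and Klibanov \cite{BK}. Imanuvilov and Yamamoto \cite{IY} obtained global Lipschitz stability. Stefanov and Uhlmann \cite{SU} gave sharp conditions for smooth metrics with a convex foliation. For discontinuous principal coefficients in several dimensions, the stability results known to us concern finitely many smooth interfaces \cite{BMO,BIMO,JZ}. Speeds of bounded variation have been treated in one dimension \cite{BV}. The closest work for general rough media is that of Dehman and Ervedoza \cite{DE}, who prove observability for continuous densities satisfying a multiplier condition in the sense of distributions; see \cite{GPS} for the Helmholtz equation. Observability alone does not handle a factor $h$ that depends on both $x$ and $t$. We know of no earlier uniqueness theorem for such an ISP with general H\"older or measurable $c$ when $d\ge2$.

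The quasi-reversibility method is due to Latt\`es and Lions \cite{LL}; its analysis by Carleman estimates is surveyed in \cite{K}. As in \cite{N}, we apply it to a nonlocal equation from which the source has been eliminated. Our Carleman weight has a time part that grows sublinearly in the large parameter. We smooth $c$ on a scale tied to that parameter, a device going back to \cite{CDS}. We recover the initial velocity by a weighted energy identity as in \cite{IY}, and we advance through thin layers as in \cite{SU}.

The counterexample follows the layered geometric optics constructions of \cite{Al,AB} and Meshkov's idea \cite{Me} of changing the angular mode across an annulus. Real-valued layered solutions, with corrections whose denominators are sums of squares, appear in \cite{LLZ} for time-dependent potentials. Here the operator has real, time-independent coefficients, and $c$ is monotone.

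Section \ref{s2} states the ISP. Sections \ref{s3} and \ref{s4} set up the method, and Section \ref{s5} proves its convergence. Section \ref{s6} contains the counterexample, and Section \ref{s7} lists what remains open.

\section{The problem statement}\label{s2}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and put $Q=\Omega\times(0,T)$. Let $c,a$ be real measurable functions and $B$ a real measurable vector field on $\R^d$. Let $h$ be real, with $h,h_t\in L^\infty(\R^d\times(0,T))$ for every $T$. We assume that, for some $L\ge1$,
\begin{equation}\label{bounds}
L^{-1}\le c\le L,\quad |a|+|B|\le L\ \text{ in }\R^d,\qquad L^{-1}\le|h(\cdot,0)|\le L\ \text{ in }\Omega.
\end{equation}
Write $P_0=c\,\partial_t^2-\Delta$ and $P=P_0-B\cdot\nabla-a$. For $p\in L^2(\R^d)$ consider
\begin{equation}\label{fwd}
Pu=p(x)h(x,t)\ \text{ in }\R^d\times(0,\infty),\qquad u(\cdot,0)=u_t(\cdot,0)=0.
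\end{equation}
Known nonzero initial data are reduced to this case by subtracting the solution with $p=0$.

The derivative $v=u_t$ is the finite energy solution of $Pv=ph_t$, $v(\cdot,0)=0$, $cv_t(\cdot,0)=ph(\cdot,0)$. Equation \eqref{fwd} then gives $\Delta u\in L^2$, so that $\|u\|_{H^2(Q)}\le C\|p\|_{L^2(\R^d)}$.

\begin{problem*}[ISP]
Recover $p$ in $\Omega$ from $F=u$ and $G=\partial_\nu u$ on $\partial\Omega\times(0,T)$.
\end{problem*}

\section{A nonlocal equation without the source}\label{s3}

We work in the Hilbert space
\[
\X=\{w\in H^2(Q):\ w(\cdot,0)=w_t(\cdot,0)=0,\ \partial_tPw\in L^2(Q)\},
\]
with $\|w\|_\X^2=\|w\|_{H^2(Q)}^2+\|\partial_tPw\|_{L^2(Q)}^2$. For $w\in\X$ we have $Pw\in H^1(0,T;L^2(\Omega))$. Hence
\[
\Pi w=\frac{(Pw)(\cdot,0)}{h(\cdot,0)},\qquad \calL w=\partial_tPw-h_t\,\Pi w
\]
define bounded operators $\Pi:\X\to L^2(\Omega)$ and $\calL:\X\to L^2(Q)$. The following is immediate from \eqref{fwd}.

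\begin{Proposition}\label{elim}
The solution $u$ of \eqref{fwd} belongs to $\X$ and satisfies $\calL u=0$, $\Pi u=p$ in $\Omega$, and $\|u\|_\X\le C\|p\|_{L^2(\R^d)}$.
\end{Proposition}

\begin{Definition}
A pair $(F,G)$ is admissible if the set
\[
K=\{w\in\X:\ w=F,\ \partial_\nu w=G\text{ on }\partial\Omega\times(0,T)\}
\]
is nonempty. In that case we put $\|F,G\|_{\mathcal H}=\inf_{w\in K}\|w\|_\X$.
\end{Definition}

This is the way noise is measured in \cite{N}, except that $H^3$ extensions of the twice differentiated data are used there. The set $K$ is a translate of the closed subspace $\X_0\subset\X$ of functions with zero Cauchy data. On a Lipschitz domain, the $H^2$ functions with zero Cauchy data form $H_0^2$ \cite[Chapter 2, \S4]{Ne}. Thus $\X_0\subset L^2(0,T;H_0^2(\Omega))$.

\section{The quasi-reversibility method}\label{s4}

\begin{Proposition}
For admissible data and $\alpha>0$, the functional
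\[
J_\alpha(w)=\|\calL w\|_{L^2(Q)}^2+\alpha\|w\|_\X^2
\]
has exactly one minimizer $w_\alpha$ on $K$, and
\begin{equation}\label{euler}
\langle\calL w_\alpha,\calL w\rangle_{L^2(Q)}+\alpha\langle w_\alpha,w\rangle_\X=0\qquad\text{for all }w\in\X_0.
\end{equation}
\end{Proposition}

\begin{proof}
The function $J_\alpha^{1/2}$ is an equivalent Hilbert norm on $\X$. In this norm, $w_\alpha$ is the orthogonal projection of $0$ onto the closed affine subspace $K$.
\end{proof}

We call $w_\alpha$ the regularized solution and $p_{\delta,\alpha}=\Pi w_\alpha$ the computed source.

\section{The convergence of the method}\label{s5}

\subsection{The main result}

Assume that there are $x_0\in\R^d$, $\kappa\in(0,2]$ and $\beta\in[0,1]$ such that
\begin{gather}
(x-x_0)\cdot\nabla c+(2-\kappa)c\ge0\quad\text{in }\mathcal D'(\Omega),\label{mono}\\
|c(x)-c(x')|\le L|x-x'|^\beta\quad\text{for }x,x'\in\Omega.\label{hol}
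\end{gather}
The monotonicity condition of \cite{N} corresponds to $\kappa=2$. For $\beta=0$, condition \eqref{hol} follows from \eqref{bounds}. We distinguish two cases.
\begin{itemize}
\item[(I)] $0\le\beta<1$, and for some $A>0$,
\begin{equation}\label{growth}
|h_t(x,t)|\le A\exp(At^\gamma)\ \text{ in }\Omega\times(0,\infty),\qquad\gamma=\frac2{1-\beta}.
\end{equation}
\item[(II)] $\beta=1$ and $x_0\notin\overline\Omega$.
\end{itemize}
Case (II) contains the setting of \cite{N}. Case (I) is the main point.

\begin{Theorem}\label{main}
Assume \eqref{bounds}, \eqref{mono}, \eqref{hol}, and {\rm(I)} or {\rm(II)}. There is $T_*<\infty$, depending only on $\Omega,x_0,L,\kappa,\beta$ and, in case {\rm(I)}, on $A$, such that the following holds for $T>T_*$. Let $u^*$ solve \eqref{fwd} with source $p^*\in L^2(\R^d)$ and data $(F^*,G^*)$. Let $(F,G)$ be admissible with $\|F-F^*,G-G^*\|_{\mathcal H}\le\delta$. Then, for $0<\alpha\le1$,
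\begin{equation}\label{rate}
\|w_\alpha-u^*\|_\X+\|p_{\delta,\alpha}-p^*\|_{L^2(\Omega)}\le C\big(\delta+\alpha\|u^*\|_\X\big).
\end{equation}
The constant $C$ depends only on the quantities listed above, $T$ and $\|h_t\|_{L^\infty(Q)}$.
\end{Theorem}

In particular, if $h_t$ grows at most exponentially, then \eqref{rate} holds for every measurable $c$ satisfying \eqref{bounds} that is nondecreasing along the rays from a point. That point may lie in $\Omega$.

The proof uses two lemmas and a proposition. From now on $x_0=0$, and $e(z)=z^2+z_t^2+|\nabla z|^2$. Double integrals are over $\Omega\times(0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm. Let $\mathcal Z$ be the set of real $z\in C^2([0,\infty);H_0^2(\Omega))$ that vanish for large $t$ and satisfy $z(\cdot,0)=0$ or $z_t(\cdot,0)=0$. Expanding in an orthonormal basis of $H_0^2(\Omega)$ contained in $C_c^\infty(\Omega)$, we see that it suffices to prove the lemmas for functions that are smooth and compactly supported in $x$.

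\begin{Lemma}[The classical multiplier inequality; cf.\ \cite{DE}]\label{mult}
Let $\mu=\frac d2-1+\frac\kappa4$. For $y\in\mathcal Z$,
\[
\iint P_0y\,(x\cdot\nabla y+\mu y)\ge\frac\kappa4\iint(cy_t^2+|\nabla y|^2).
\]
\end{Lemma}

\begin{proof}
Integrate by parts. The term at $t=0$ vanishes, and the left side equals
\[
\int_0^\infty\Big\langle\big(\tfrac d2-\mu\big)c+\tfrac12x\cdot\nabla c,\ y_t^2\Big\rangle dt+\big(1-\tfrac d2+\mu\big)\iint|\nabla y|^2.
\]
Now use \eqref{mono}.
\end{proof}

For $\lambda\ge1$ and $0<\varepsilon<1$ define
\[
\sigma=\varepsilon\lambda^{(1+\beta)/2},\qquad\psi(t)=\sigma\big(\sqrt{1+t^2}-1\big),\qquad W=\exp\big(\lambda|x|^2/2-\psi(t)\big).
\]

\begin{Lemma}[Carleman estimate]\label{carl}
Let $r_0>0$. There are $\varepsilon,\lambda_0,C$, depending only on $\Omega,L,\kappa,r_0$, such that
\[
\lambda\iint W^2e(z)+\int_\Omega W^2\big(e(z)+\sqrt\lambda\,(z^2+z_t^2)\big)\Big|_{t=0}dx\le C\|WP_0z\|^2
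\]
for all $\lambda\ge\lambda_0$ and all $z\in\mathcal Z$ that vanish where $|x|^2<r_0$.
\end{Lemma}

\begin{proof}
Set $c_\lambda(x)=\inf_{x'\in\Omega}\big(c(x')+L\lambda^{(1-\beta)/2}|x-x'|\big)$. By \eqref{hol}, only points with $|x-x'|\le\lambda^{-1/2}$ matter in the infimum. Thus, in $\Omega$, we have $0<c_\lambda\le L$, $|\nabla c_\lambda|\le L\lambda^{(1-\beta)/2}$ and $|c-c_\lambda|\le L\lambda^{-\beta/2}$. Consequently
\begin{equation}\label{small}
\psi'(0)=0,\quad|\psi'|,|\psi''|\le\sigma\le\varepsilon\lambda,\quad\sigma|\nabla c_\lambda|\le L\varepsilon\lambda,\quad\sigma|c-c_\lambda|\le L\varepsilon\sqrt\lambda.
\end{equation}
With $y=Wz$ we have $WP_0z=S_1y+S_2y+S_3y$, where
\begin{align*}
S_1&=P_0-\lambda^2|x|^2+c_\lambda\psi'^2,\qquad S_2=2\lambda(x\cdot\nabla+\mu)+2c_\lambda\psi'\partial_t,\\
S_3&=(c-c_\lambda)(2\psi'\partial_t+\psi'^2)+c\psi''+\lambda(d-2\mu).
\end{align*}
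Put $\mathcal N=\iint\big(\lambda y_t^2+\lambda|\nabla y|^2+\lambda^3y^2\big)$. By \eqref{small}, $\|S_3y\|^2\le C(\varepsilon+\lambda^{-1})\mathcal N$. Integration by parts gives
\begin{align*}
\iint S_1y\,S_2y={}&2\lambda\iint P_0y\,(x\cdot\nabla y+\mu y)+\big(4-\tfrac\kappa2\big)\lambda^3\iint|x|^2y^2\\
&+\lambda\iint\psi'^2\big((2\mu-d)c_\lambda-x\cdot\nabla c_\lambda\big)y^2+2\iint\psi'y_t\,\nabla c_\lambda\cdot\nabla y\\
&-\iint c_\lambda\psi''\big(cy_t^2+|\nabla y|^2+(3c_\lambda\psi'^2-\lambda^2|x|^2)y^2\big).
\end{align*}
The first line on the right is at least $\mathcal N/C$, by Lemma \ref{mult}. The other two are $O(\varepsilon\mathcal N)$, by \eqref{small}. Fixing $\varepsilon$ small, we obtain for large $\lambda$
\begin{equation}\label{bulk}
\|S_1y\|^2+\mathcal N\le C\|WP_0z\|^2.
\end{equation}
This bounds $\lambda\iint W^2e(z)$.

For the terms at $t=0$, note that $\lambda^2\|y(\cdot,0)\|^2\le2\lambda^2\|y\|\|y_t\|\le\mathcal N$, and that
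\begin{align*}
\int_\Omega\big(cy_t^2+|\nabla y|^2-\lambda^2|x|^2y^2\big)\Big|_{t=0}dx
&=-2\iint S_1y\;y_t-2\iint c_\lambda\psi'\psi''y^2\\
&\le C\lambda^{-1/2}\big(\|S_1y\|^2+\mathcal N\big).
\end{align*}
At $t=0$ we have $Wz_t=y_t$ and $W\nabla z=\nabla y-\lambda xy$. With \eqref{bulk}, the two inequalities therefore bound the integral of $W^2(e(z)+\sqrt\lambda z^2)$. The remaining term $\sqrt\lambda W^2z_t^2$ can be nonzero only if $y(\cdot,0)=0$, and then the second inequality bounds it.
\end{proof}

\begin{Proposition}\label{apriori}
Let $c$ satisfy \eqref{bounds}, \eqref{mono} and \eqref{hol}. If $\beta<1$, let $\gamma=2/(1-\beta)$. If $\beta=1$, let $\gamma=1$ and assume $0\notin\overline\Omega$. For each $A>0$ there is $T_*$ with the following property. Suppose that $T\ge T_*$, that $z\in C^2([0,T];H_0^2(\Omega))$ satisfies $z(\cdot,0)=0$ or $z_t(\cdot,0)=0$, and that
\begin{equation}\label{ineq}
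|P_0z|\le A\,e(z)^{1/2}+A\exp(At^\gamma)\big(|z(x,0)|+|z_t(x,0)|\big)+|\F|\quad\text{in }Q.
\end{equation}
Then $E(t)=\int_\Omega e(z)\,dx$ satisfies $\sup_{[0,T]}E\le C\|\F\|^2_{L^2(Q)}$. The numbers $T_*$ and $C$ depend only on $\Omega,L,\kappa,\beta,A$, and $C$ also on an upper bound for $T$. If $\beta=1$, then $T_*$ is independent of $A$.
\end{Proposition}

\subsection{The proofs of Proposition \ref{apriori} and Theorem \ref{main}}

Steps 1--5 prove the proposition, and their constants do not depend on $T$. Put $\M=E(0)+\|\F\|^2$ and
\[
I(r,T')=\int_{\Omega\cap\{|x|^2>r\}}\Big(e(z)(x,0)+\int_0^{T'}e(z)\,dt\Big)dx.
\]
For $T_1\ge2$, let $\chi_{T_1}(t)$ be a translate of a fixed smooth cut-off, equal to $1$ for $t\le T_1-1$ and to $0$ for $t\ge T_1$. All cut-offs take values in $[0,1]$.

\medskip\noindent{\bf Step 1. Energy estimates.}
The energy $\tilde E=\int_\Omega(z^2+cz_t^2+|\nabla z|^2)dx$ is comparable to $E$. By \eqref{ineq},
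\[
|\tilde E'(t)|\le C\tilde E(t)+C\exp(2At^\gamma)E(0)+\|\F(\cdot,t)\|^2.
\]
Gr\"onwall's inequality gives a constant $A_1\ge A$ such that
\begin{equation}\label{forw}
E(t)\le C\exp(2A_1t^\gamma)\M.
\end{equation}
Used backward, it gives $E(0)\le C(E(t)+tE(0)+\|\F\|^2)$ for $t\le1$. Integrating over small $t$, we get
\begin{equation}\label{back}
E(0)\le C\int_0^1E\,dt+C\|\F\|^2.
\end{equation}
By \eqref{forw}, it is enough to prove $E(0)\le C\|\F\|^2$.

\medskip\noindent{\bf Step 2. A ball about the origin.}
Let $0<r\le1$, and let $\chi(x)$ equal $1$ for $|x|^2\le r$ and $0$ for $|x|^2\ge2r$. Put $Z=\chi\chi_2z$. By Poincar\'e's inequality, $\|Z\|+\|x\cdot\nabla Z\|\le C\sqrt r\,\|\nabla Z\|$. Lemma \ref{mult}, \eqref{ineq} and \eqref{forw} then yield
\[
\iint e(Z)\le Cr\|P_0Z\|^2\le Cr\M+C_rI(r,2),
\]
with $C$ independent of $r$. Hence $\int_0^1E\,dt\le Cr\M+C_rI(r,2)$. By \eqref{back}, we can fix $r_*>0$ so small that
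\begin{equation}\label{ball}
E(0)\le CI(r_*,2)+C\|\F\|^2.
\end{equation}

\medskip\noindent{\bf Step 3. A localized inequality.}
Let $\chi(x)$ be a fixed cut-off vanishing on $\Omega\cap\{|x|^2<r_0\}$. Let $2\le T_1\le T$, where $T_1$ may depend on $\lambda$, and suppose that
\begin{equation}\label{tail}
\int_0^{T_1}\exp(2At^\gamma-2\psi)\,dt\le C\quad\text{uniformly in }\lambda.
\end{equation}
Apply Lemma \ref{carl} to $Z=\chi\chi_{T_1}z$. For large $\lambda$, the contribution of the first term of \eqref{ineq} is absorbed thanks to the factor $\lambda$. By \eqref{tail}, that of the second is absorbed thanks to the factor $\sqrt\lambda$. If $\mathcal T$ denotes the support of $\nabla_{x,t}(\chi\chi_{T_1})$ in $Q$, we obtain
\begin{equation}\label{loc}
\iint W^2e(Z)+\int_\Omega W^2e(Z)\Big|_{t=0}dx\le C_\lambda\|\F\|^2+C\int_{\mathcal T}W^2e(z)\,dx\,dt.
\end{equation}

\medskip\noindent{\bf Step 4. The case $\beta=1$.}
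Take $r_0=\min_{\overline\Omega}|x|^2$, $R=\max_{\overline\Omega}|x|^2$, $\chi=1$ and $T_1=T_*=2+R/\varepsilon$. Then \eqref{tail} holds. Since $\psi(t)\ge\sigma(t-1)$, we have $W^2\le e^{-\lambda R}$ on $\mathcal T$, while $W\ge1$ at $t=0$. So \eqref{loc} and \eqref{forw} give $E(0)\le C_\lambda\|\F\|^2+Ce^{-\lambda R}\M$. It remains to take $\lambda$ large.

\medskip\noindent{\bf Step 5. The case $\beta<1$.}
Call a number $r$ \emph{good} if for all $T'>0$ and $\varrho>0$ there are $T''$ and $C$, independent of $z$ and $\F$, such that
\[
I(r,T')\le\varrho E(0)+C\|\F\|^2\qquad\text{whenever }T\ge T''.
\]
Large $r$ are good because then $I=0$. We shall find $\ell>0$ such that $r-\ell$ is good whenever $r\ge r_*$ is good. Finitely many steps then show that $r_*$ is good, and \eqref{ball} finishes the proof.

Let $\varepsilon$ be given by Lemma \ref{carl} for $r_0=r_*/2$. Choose $\tau>0$ so small that $A_1\tau^{\gamma-1}\le\varepsilon/4$ and $\ell:=\varepsilon\tau/16\le r_*/8$. Set $T_1=\tau\lambda^{(1-\beta)/2}$. Because $\gamma=2/(1-\beta)$, we have $A_1T_1^{\gamma-1}\le\sigma/4$. Also $\sigma T_1=16\ell\lambda$, and $\psi\ge\sigma t/2$ for $t\ge2$. Therefore
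\begin{equation}\label{decay}
\exp(2A_1t^\gamma-2\psi)\le e^{-\sigma t/2}\qquad(2\le t\le T_1).
\end{equation}
This implies \eqref{tail}, even with $A_1$ in place of $A$. For large $\lambda$ and $t\ge T_1-1$, the right side of \eqref{decay} is at most $e^{-4\ell\lambda}$.

Let $r\ge r_*$ be good. Take $\chi=1$ on $\{r-3\ell\le|x|^2\le r\}$, with support in $\{r-4\ell\le|x|^2\le r+\ell\}$. The part of $\mathcal T$ where $|x|^2>r$ contributes at most $C_\lambda I(r,T_1)$ to \eqref{loc}. By \eqref{forw} and \eqref{decay}, the part where $|x|^2\le r-3\ell$ and the part where $t\ge T_1-1$ each contribute at most $Ce^{\lambda(r-3\ell)}\M$.

Since $\beta<1$, we have $\sigma=o(\lambda)$ and $T_1\to\infty$. Hence, for fixed $T'$ and large $\lambda$, we have $Z=z$ and $W^2\ge e^{\lambda(r-2\ell)}$ on $\{r-\ell<|x|^2\le r\}\times[0,T']$. It follows that
\[
I(r-\ell,T')\le Ce^{-\ell\lambda}E(0)+C_\lambda\big(I(r,T_1)+\|\F\|^2\big).
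\]
Fix $\lambda$ with $Ce^{-\ell\lambda}\le\varrho/2$. Then use that $r$ is good, with parameters $T_1$ and $\varrho/(2C_\lambda)$. This shows that $r-\ell$ is good, and Proposition \ref{apriori} is proved.

\medskip\noindent{\bf Step 6. Coercivity on $\X_0$.}
Let $T_*$ be given by Proposition \ref{apriori}, with $A$ enlarged in terms of $L$. In case (II) we may let $A$ depend on $\|h_t\|_{L^\infty(Q)}$ without changing $T_*$. We claim that, for $T>T_*$,
\begin{equation}\label{coer}
\|w\|_\X\le C\|\calL w\|\qquad(w\in\X_0).
\end{equation}
Extend $w$ evenly in $t$. The extension lies in $H^2$, and $Pw\in H^1(-T,T;L^2(\Omega))$. Mollify in $t$ with even kernels and let $z^j$ be the time derivatives of the resulting functions. Fix $T'\in[T_*,T)$ and put $Q'=\Omega\times(0,T')$. Then $z^j\in C^\infty([0,T'];H_0^2(\Omega))$ and $z^j(\cdot,0)=0$. Moreover $z^j\to w_t$ in $H^1(Q')$ and $Pz^j\to\partial_tPw$ in $L^2(Q')$.

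By the energy inequality for $z^j-z^i$, the sequence converges in $C([0,T'];H^1_0)\cap C^1([0,T'];L^2)$. As $w(\cdot,0)=0$, this gives $cz^j_t(\cdot,0)\to cw_{tt}(\cdot,0)=(Pw)(\cdot,0)$. Hence
\[
\F^j:=Pz^j-\frac{h_t}{h(\cdot,0)}\,c\,z^j_t(\cdot,0)\longrightarrow\calL w\quad\text{in }L^2(Q').
\]
The pair $(z^j,\F^j)$ satisfies \eqref{ineq}. Apply Proposition \ref{apriori}, let $j\to\infty$, and then let $T'\to T$. We obtain $\|w_t\|_{H^1(Q)}+\|\Pi w\|\le C\|\calL w\|$. The same bound follows in turn for $\partial_tPw$, $Pw$ and $\Delta w$ in $L^2(Q)$. Since $\|\Delta\cdot\|$ is an equivalent norm on $H_0^2(\Omega)$, this proves \eqref{coer}.

\medskip\noindent{\bf Step 7. The error estimate.}
Let $\mathcal E\in\X$ be the extension of $(F-F^*,G-G^*)$ of least norm, so that $\|\mathcal E\|_\X\le\delta$. Then $w=w_\alpha-u^*-\mathcal E\in\X_0$. By \eqref{euler} and $\calL u^*=0$,
\[
\|\calL w\|^2+\alpha\|w\|_\X^2=-\langle\calL\mathcal E,\calL w\rangle-\alpha\langle u^*+\mathcal E,w\rangle_\X\le C\big(\delta+\alpha\|u^*\|_\X\big)\|w\|_\X.
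\]
Now \eqref{coer} and the boundedness of $\Pi$ give \eqref{rate}. \qed

\begin{remark}
Our functional differs from that of \cite{N}, whose $H^3$ penalty need not be finite at the exact solution when $c$ or $p^*$ is rough. The gain from $\sqrt\alpha$ to $\alpha$ comes from penalizing the norm that $\calL$ controls. The original functional is also covered. Its operator leads to an inequality of the form \eqref{ineq} with $z_t(\cdot,0)=0$, so Proposition \ref{apriori} can replace Steps 2--5 of the proof in \cite{N}. We do not compare $T_*$ with the time in \cite{N}, as neither is explicit.
\end{remark}

\section{The growth condition is sharp}\label{s6}

\begin{Theorem}\label{counter}
Let $d\ge2$, $0\le\beta<1$ and $\gamma>2/(1-\beta)$. There are a smooth bounded domain $\Omega$ with $0\notin\overline\Omega$ and real $c,a,B,p,h$ with the following properties.
\begin{itemize}
\item[\rm(a)] The function $c$ is positive, continuous, $\beta$-H\"older on $\R^d$ and smooth off $\partial\Omega$. It equals $1$ outside a compact set, and $x\cdot\nabla c\ge0$ in $\R^d$.
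\item[\rm(b)] The functions $a,B,p$ are smooth on $\R^d$ and supported in $\overline\Omega$, and $p\not\equiv0$.
\item[\rm(c)] The function $h$ is smooth on $\R^d\times[0,\infty)$, $h(\cdot,0)=1$, and $|h_t|\le C\exp(t^\gamma)$.
\item[\rm(d)] The solution of \eqref{fwd} is smooth and vanishes outside $\Omega$ for all $t\ge0$. In particular, $F=G=0$ for every $T$.
\end{itemize}
\end{Theorem}

Given $T$, we may cut $h$ off after time $T$, and then \eqref{growth} holds for some $A$. So the theorem also shows that $T_*$ must depend on $A$ in case (I).

The solution will be a sum of waves with complex frequencies $\omega_k$, carried by layers that accumulate at $\partial\Omega$. In the $k$th layer, $c$ has a small angular oscillation. It allows the $k$th wave to increase its rate of decay, so that at both ends of the layer a neighbouring wave is much larger. There the $k$th wave can be cut off, and the error is put into $h$. Notation from Section \ref{s5} is reused below with new meanings.

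\medskip\noindent{\bf Step 1. The setting.}
Write $x=(r\cos\theta,r\sin\theta,x'')$ and $X=(r,x'')\in\R^{d-1}$. Let $D$ be the unit ball with centre $(2,0)$, and let $\Omega=\{X\in D\}$. Near $\partial D$ use boundary normal coordinates $(s,\vartheta)$ for the metric $r^{-2}|dX|^2$, with $s<0$ in $D$. If $d=2$, then $\vartheta$ merely labels the two endpoints. For complex $\Psi$,
\begin{equation}\label{lap}
r^2e^{-\Psi}\Delta e^\Psi=\Psi_s^2+\Psi_\theta^2+\mathfrak q(\nabla_\vartheta\Psi)+\Psi_{\theta\theta}+\Lambda\Psi,
\end{equation}
where $\Lambda=r^2\Delta_X+r\partial_r$, and $\mathfrak q$ is a quadratic form whose coefficients are smooth real functions of $X$.

Fix $\eta>0$ so small that
\begin{equation}\label{eta}
\beta+4\eta<1,\qquad\frac{2-\eta}{1-\beta-4\eta}\le\gamma.
\end{equation}
Choose a smooth $N:\R\to[1,8]$ equal to $1$ on $(-\infty,-0.1]$ and to $8$ on $[0.1,\infty)$. Choose $\chi\in C_c^\infty(-0.2,0.2)$ equal to $1$ on $[-0.1,0.1]$. Put $\rho=-1/s$. For integers $k\ge k_0$, where $k_0$ will be large, define
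\begin{gather*}
U_k=\{|\rho-k|\le0.8\},\qquad M=2^k,\qquad n=MN(\rho-k),\qquad\xi=Mn,\\
\omega=M^{2-\eta}+iM^{1+\beta+3\eta},\qquad\text{so that}\quad\Im\omega^2=2M^{3+\beta+2\eta}.
\end{gather*}
We attach the index $k$ to these quantities only when needed. Let $c^0$ be smooth, positive, radial and nondecreasing in $|x|$, equal to $1$ for large $|x|$, with $x\cdot\nabla c^0>0$ on $\overline\Omega$. Set
\[
c^1=c^0+\sum_{k\ge k_0}M^{-\beta-\eta}\chi(\rho-k)\cos M\theta.
\]
Only the $k$th term is nonzero on $U_k$. Its $\beta$-H\"older norm is $O(M^{-\eta})$. Since $x\cdot\nabla\theta=0$, its derivative along $x\cdot\nabla$ is $O(k^2M^{-\beta-\eta})$. Thus, for large $k_0$, property (a) holds for $c^1+c'$ whenever $c'$ is smooth, supported in $\overline\Omega$, and has $C^1$ norm below a fixed constant.

We use the following terms for sequences $f=(f_k)$ of smooth functions on $U_k$. All estimates are uniform as $k\to\infty$.
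\begin{itemize}
\item For functions of $X$ and an auxiliary variable $y\in\R$, we write $f\in S^j$ if every derivative of $f_k$, including the one of order zero, is $O(M^{j+\epsilon})$ on $|y|\le2\pi$ for every $\epsilon>0$. Fixed smooth functions of $\rho-k$ belong to $S^0$.
\item Given weights $\m=\m_k>0$, we call $f$ \emph{moderate} relative to $\m$ if every derivative is $O(M^j\m)$ for some $j$. We call it \emph{negligible} if this holds for all real $j$. The weight is $1$ unless stated.
\end{itemize}
If $f$ is moderate relative to $\m$ and $|f|\ge\m/C$, then $1/f$ is moderate relative to $1/\m$.

\medskip\noindent{\bf Step 2. Approximate solutions.}
Let $\langle\cdot\rangle$ denote the mean over $0\le y\le2\pi$. For complex $m(X),b(X,y)\in S^{-\eta}$ with $\langle b\rangle=0$, put
\[
\Phi=\int_{-1/k}^s\xi(1+m)\,ds',\qquad\phi=in\int_0^y(1+b)\,dy',\qquad\Psi=-\Phi+\phi.
\]
Then $\Phi\in S^2$, $\nabla_\vartheta\Phi\in S^{2-\eta}$ and $\phi\in S^1$. With $y=M\theta$, formula \eqref{lap} shows that $\xi^{-2}r^2e^{-\Psi}(\Delta+\omega^2c^1)e^\Psi$ equals
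\begin{equation}\label{res}
\mathcal R=(1+m)^2-(1+b)^2+\xi^{-2}\mathfrak q(\nabla_\vartheta\Phi)+\xi^{-2}r^2\omega^2c^1+\mathcal R',
\end{equation}
where
\[
\mathcal R'=\xi^{-2}\big[-2\xi(1+m)\phi_s+\phi_s^2+\mathfrak q(\nabla_\vartheta\Psi)-\mathfrak q(\nabla_\vartheta\Phi)+i\xi Mb_y+\Lambda\Psi\big]\in S^{-1}.
\]
If $m$ and $b$ change by elements of $S^{-j}$, $j\ge\eta$, then $\mathcal R'$ changes by an element of $S^{-j-1}$. Hence $\mathcal R-2(m-b)$ changes by an element of $S^{-j-\eta}$.

Start from $m=b=0$, for which $\mathcal R\in S^{-\eta}$, and iterate
\[
m\mapsto m-\tfrac12\langle\mathcal R\rangle,\qquad b\mapsto b+\tfrac12\big(\mathcal R-\langle\mathcal R\rangle\big).
\]
Each step changes $2(m-b)$ by $-\mathcal R$, so the $j$th increments lie in $S^{-j\eta}$. Choose $k_1<k_2<\cdots$ so that their $C^j$ norms are at most $2^{-j}M^{-(j-1)\eta}$ for $k\ge k_j$. In the $k$th layer perform only the steps with $k_j\le k$. The resulting $m,b$ differ from the $j$th iterates by elements of $S^{-j\eta}$, for every $j$. Hence $m,b\in S^{-\eta}$ and $\mathcal R$ is negligible.

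By \eqref{res}, the iteration preserves three properties.
\begin{itemize}
\item[(i)] Where $|\rho-k|>0.1$, the function $n$ is a locally constant integer and $b$ is $2\pi$-periodic in $y$. So $\phi-iny$ and $e^\phi$ are periodic there.
\item[(ii)] Where $|\rho-k|\ge0.2$, we have $b=0$.
\item[(iii)] $\Im m,\Im b\in S^{-1+\beta+2\eta}$.
\end{itemize}
Where $|\rho-k|\le0.1$, subtracting the mean from \eqref{res} gives
\[
2b+b^2-\langle b^2\rangle=\xi^{-2}r^2\omega^2M^{-\beta-\eta}\cos y+o(M^{-1+\eta}).
\]
Take imaginary parts and use $\Im b^2=o(1)\Im b$. With $N=N(\rho-k)$, we get $\Im b=r^2N^{-2}M^{-1+\eta}(\cos y+o(1))$, and so
\begin{equation}\label{real}
\Re\phi=-r^2N^{-1}M^\eta\big(\sin y+o(1)\big)\qquad(|\rho-k|\le0.1,\ |y|\le2\pi).
\end{equation}

\medskip\noindent{\bf Step 3. Single-valued solutions.}
The function $e^\phi$ need not be periodic where $n$ varies. We repair this where its mirror image is much larger. Take $\zeta\in C_c^\infty(-7\pi/4,3\pi/4)$, equal to $1$ on $[-5\pi/4,\pi/4]$, with $\sum_{j\in\mathbb Z}\zeta(y+2\pi j)=1$. Define
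\[
V(X,y)=\sum_j(\zeta e^\phi)(X,y+2\pi j),\qquad v^0=e^{-\Phi}\big(V(X,M\theta)+\tfrac12V(X,-M\theta)\big).
\]
Let $\m=|e^{-\Phi}|\max_\pm|V(X,\pm M\theta)|$, $E=(\Delta+\omega^2c^1)v^0$, and $\Gamma=\nabla v^0\cdot\nabla v^0$, without complex conjugation. We claim that $v^0$ is moderate and $E$ is negligible relative to $\m$, and that
\begin{equation}\label{nondeg}
\mathcal D:=|v^0|^4+|\Gamma|^2\ge\m^4/C>0.
\end{equation}

Suppose first that $|\rho-k|>0.1$ or $|\sin M\theta|<1/\sqrt2$. By (i) or by the choice of $\zeta$, locally $v^0=e^{\Psi_+}+e^{\Psi_-}$, where $\Psi_\pm$ equals $\Psi(X,\pm M\theta+2\pi j_\pm)$ up to a constant. Step 2 applies to both terms, as $c^1$ is even and periodic in $y$. Moreover $\nabla\Psi_\pm=\xi(-\nabla s\pm i\nabla\theta+o(1))$, so
\[
r^2\Gamma=\xi^2\big(4e^{\Psi_++\Psi_-}+o(\m^2)\big).
\]
If the moduli of the two terms are within a factor $2$, then $|\Gamma|\ge\m^2$. Otherwise $|v^0|\ge\m/4$.

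At the remaining points, one of the two terms of $v^0$ is still locally a single exponential. By \eqref{real}, the other is negligible relative to it. This proves the claim.

Now put $q=-E\overline\Gamma/(2\mathcal D)$, which is negligible relative to $1/\m$, and let $v_k=v^0(1+qv^0)$. Then
\[
(\Delta+\omega^2c^1)v_k=\frac{E|v^0|^4}{\mathcal D}+v^0\big[v^0(\Delta+\omega^2c^1)q+4\nabla v^0\cdot\nabla q+2q\Delta v^0\big].
\]
The right side is $v^0$ times a negligible function, and $qv^0$ is negligible. Therefore
\begin{equation}\label{theta}
(\Delta+\omega_k^2c^1)v_k=-\Theta_kv_k\quad\text{on }U_k,\qquad\Theta_k\text{ negligible}.
\end{equation}
By (ii), for $0.2\le|\rho-k|\le0.8$,
\begin{equation}\label{pure}
v_k=e^{-\Phi}\big(e^{i\xi\theta}+\tfrac12e^{-i\xi\theta}\big)(1+\text{negligible}).
\end{equation}

\medskip\noindent{\bf Step 4. The coefficients.}
We seek real negligible $a$, $c'$ and $B=B_s\partial_s+B_\theta\partial_\theta$ such that
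\begin{equation}\label{coef}
(a+\omega_j^2c')v_j+B\cdot\nabla v_j=\Theta_jv_j\qquad\text{for }|\rho-j|\le0.7.
\end{equation}
On $|\rho-k|\le0.3$, the equation with $j=k$ has the negligible solution $B=0$, $c'=\Im\Theta_k/\Im\omega_k^2$, $a=\Re(\Theta_k-\omega_k^2c')$.

On $U_k\cap U_{k+1}$ we solve the equations for $j=k$ and $j=k+1$ together. There \eqref{pure} holds with $\xi_k=2\Xi$ and $\xi_{k+1}=\Xi$, where $\Xi=4^{k+1}$. Up to negligible terms,
\[
\frac{\partial_sv_j}{v_j}=-\xi_j(1+m_j),\qquad\frac{\partial_\theta v_j}{v_j}=i\xi_j\frac{1-w_j}{1+w_j},\qquad w_j=\tfrac12e^{-2i\xi_j\theta}.
\]
Divide \eqref{coef} by $v_j$ and list the two real parts, then the two imaginary parts. Put $\iota=M^{-1+\beta+4\eta}\le1$. By (iii), the matrix of this system in the unknowns $(a,\ \Xi B_s,\ c'\Im\omega_k^2,\ \Xi B_\theta)$ is
\[
\begin{pmatrix}
1&-2+o(1)&O(1/\iota)&O(1)\\
1&-1+o(1)&O(1/\iota)&O(1)\\
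0&o(\iota)&1&2\varkappa_k+o(1)\\
0&o(\iota)&2^{3+\beta+2\eta}&\varkappa_{k+1}+o(1)
\end{pmatrix},\qquad\varkappa_j=\Re\frac{1-w_j}{1+w_j}\in\big[\tfrac13,3\big].
\]
By the Schur complement formula, its determinant is $\varkappa_{k+1}-2^{4+\beta+2\eta}\varkappa_k+o(1)\le-2$. The entries are moderate, so the solution is negligible.

Join these solutions by a partition of unity in $\rho$ whose transitions lie in $0.2\le|\rho-k|\le0.3$. There only the equation with $j=k$ is required, and both solutions satisfy it. On the inner side of the first layer, join to zero instead. Thus \eqref{coef} holds outside the core $\mathcal C=\Omega\setminus\{\rho>k_0-0.2\}$.

Extended by zero, $a,B,c'$ are smooth on $\R^d$, and their $C^1$ norms tend to $0$ as $k_0\to\infty$. So $c=c^1+c'$ satisfies (a). By \eqref{theta} and \eqref{coef},
\begin{equation}\label{exact}
P(v_k\sin\omega_kt)=0\qquad\text{on }\{|\rho-k|\le0.7\}\setminus\mathcal C.
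\end{equation}
Finally, define $v_{k_0}$ on all of $\mathcal C$ by \eqref{pure}, with $\xi=4^{k_0}$, after multiplying $\Phi$ and the negligible term by a fixed cut-off in $\rho-k_0$. The cut-off equals $1$ for $\rho\ge k_0-0.3$ and $0$ for $\rho\le k_0-0.4$.

\medskip\noindent{\bf Step 5. The sum over layers.}
Let $g_k=C_k\exp(-\int_{-1/k}^s\xi_k\,ds')$, where $C_{k_0}=1$ and the other constants are determined by $g_k=g_{k+1}$ at $\rho=k+\frac12$. Each $g_k$ decreases in $s$, so $C_k\le1$. On $U_k\cap U_{k+1}$ we have $\partial_s\log(g_k/g_{k+1})=-4^{k+1}$. Since $ds=\rho^{-2}d\rho$, there is $\epsilon_0>0$ such that
\begin{equation}\label{dom}
g_k\le e^{-\epsilon_0M^2/k^2}g_{k\pm1}\qquad\text{on }Z_k^\pm=\{0.6\le\pm(\rho-k)\le0.7\}.
\end{equation}
The shell $Z_{k_0}^-$ is omitted here and below. For $k>k_0$, the maximum of $g_k$ on $U_k$ is at most the value of $g_{k-1}$ at $\rho=k-0.8$. After decreasing $\epsilon_0$, this gives $g_k\le e^{-\epsilon_0M^2/k^2}$ on $U_k$.

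Since $m\in S^{-\eta}$ and $\phi=O(M)$, we have $C_k|e^{-\Phi_k}|=g_k\exp(o(M^{2-\eta/2}))$, and every derivative of $C_kv_k$ is $O(g_k\exp(M^{2-\eta/2}))$.

Let $\zeta_k$ be a fixed cut-off in $\rho-k$, equal to $1$ for $|\rho-k|\le0.6$ and to $0$ for $|\rho-k|\ge0.7$, except that $\zeta_{k_0}=1$ on $\mathcal C$. Define
\[
z^0=\sum_{k\ge k_0}\zeta_k\Re\Big(C_kv_k\frac{\sin\omega_kt}{\omega_k}\Big),\qquad\varphi=z^0_t(\cdot,0)=\sum_{k\ge k_0}\zeta_k\Re(C_kv_k).
\]
As $\Im\omega\le M^{2-\eta}$ and $c$ is moderate, the functions $z^0$, $\varphi$ and $p:=c\varphi$ vanish to infinite order on $\partial\Omega$. Extend them by zero. By \eqref{exact}, $Pz^0$ vanishes in $\Omega$ off the core and the shells $Z_k^\pm$.

On $Z_k^\pm$ put $j=k\pm1$, $Y=C_je^{-\Phi_j}$ and $\m=|Y|$. By \eqref{pure} and \eqref{dom},
\[
\varphi=\Re\big((Y+\tfrac12\overline Y)e^{i\xi_j\theta}\big)+\text{a term negligible relative to }\m.
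\]
Here $Y$ does not depend on $\theta$, and $|Y+\frac12\overline Y|\ge\m/2$. Considering $\varphi$ and $\varphi_\theta$, we obtain
\begin{equation}\label{lower}
\varphi^2+|\nabla\varphi|^2\ge\m^2/C.
\end{equation}
The same argument gives $\varphi^2+|\nabla\varphi|^2>0$ on $\mathcal C$, so $p\not\equiv0$. On $Z_k^\pm$, the function $\varphi$ is moderate relative to $\m$, and by \eqref{dom} every derivative of $Pz^0$ in $(x,t)$ is
\begin{equation}\label{err}
O\Big(\m\exp\big(t\Im\omega_k-\epsilon_0M^2/(2k^2)\big)\Big),\qquad t\ge0.
\end{equation}

\medskip\noindent{\bf Step 6. Division by the source.}
Put
\[
z^1=z^0-\frac{t^3}{6c}(\partial_tPz^0)(\cdot,0),\qquad q=\frac{Pz^1}{2(\varphi^2+|\nabla\varphi|^2)},\qquad z=z^1+q\varphi^2.
\]
The function $Pz^1$ also vanishes off the core and the shells, and it obeys \eqref{err}. We set $q=0$ off those sets; by \eqref{lower}, $q$ is smooth in $\Omega\times[0,\infty)$. At $t=0$ we have $Pz^1=\partial_tPz^1=0$. Hence $z(\cdot,0)=0$ and $z_t(\cdot,0)=\varphi$. Expanding $P(q\varphi^2)$ gives $Pz=pH$, where
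\[
cH=\varphi(2q+Pq)-4\nabla\varphi\cdot\nabla q-2q(\Delta\varphi+B\cdot\nabla\varphi).
\]
The weights $\m$ cancel in this expression. By \eqref{lower} and \eqref{err}, every derivative of $H$ on $Z_k^\pm$ is
\[
O\big(\exp(M^{1+\beta+3\eta}t-M^{2-\eta})\big).
\]
Since $\m$ is bounded, the same holds for $z-z^0$. So $H$ and $z$ extend by zero to smooth functions on $\R^d\times[0,\infty)$.

The last exponent is negative unless $M^{1-\beta-4\eta}\le t$. In that case it is at most $t^{(2-\eta)/(1-\beta-4\eta)}\le t^\gamma$, by \eqref{eta}. On the core, $|H|\le C\exp(t\Im\omega_{k_0})$. Thus $|H|\le C\exp(t^\gamma)$ everywhere.

Set $h=1+\int_0^tH\,dt'$ and $u=\int_0^tz\,dt'$. Then $u(\cdot,0)=u_t(\cdot,0)=0$ and
\[
Pu=cz_t(\cdot,0)+\int_0^tPz\,dt'=ph.
\]
Since $u$ vanishes outside $\Omega$, Theorem \ref{counter} is proved. \qed

\section{Concluding remarks}\label{s7}

Fix $d\ge2$ and $0\le\beta<1$. Consider all ISPs satisfying \eqref{bounds}, \eqref{mono}, \eqref{hol} and a bound $|h_t|\le A\exp(At^\gamma)$. Theorems \ref{main} and \ref{counter} show that each of them is solved by the quasi-reversibility method, at a Lipschitz rate and from finite-time data, if and only if $\gamma\le2/(1-\beta)$. Beyond this threshold no method can succeed on the whole class, even with data for all time.

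We have not found the optimal dependence of $T_*$ on $A$. Our counterexample uses smooth lower order coefficients, and we do not know whether one exists with $a=0$ and $B=0$. We have not tested the method numerically.

\end{document}
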